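\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,mathrsfs,amssymb,hyperref}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1:} {\em #2}\par\medskip}
\begin{document}
\title{Equivalence of two equivalence principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that, once Einstein's equivalence principle is granted, the universal free fall of self-gravitating particles enforces the strong equivalence principle. We prove this for Lagrangian metric theories with second-order field equations, with any field content and in any dimension $D\geq4$, on every vacuum background that satisfies a non-degeneracy condition. Universality is assumed only to first order in the self-gravity, and only for bodies without spin or multipole moments, whose size may change slowly. It then fixes the local linear response of gravity to matter, waves included, up to two constants. We also show that universality, in this sense, fails in every Lanczos--Lovelock theory with a Newtonian limit except Einstein's, even for spherical bodies.
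\end{abstract}

\maketitle

\section{Introduction}
\label{S:1}

There are two ways to extend the principle of equivalence to gravitational phenomena. The gravitational weak equivalence principle (GWEP) asks that small bodies fall alike in vacuum even when their self-gravity matters. The strong equivalence principle (SEP) asks that no local test experiment, gravitational or not, reveal an ambient gravitational field. The second request looks much more demanding than the first.

Di Casola, Liberati and Sonego\cite{dls} conjectured that the SEP nevertheless follows from the GWEP together with Einstein's equivalence principle (EEP). This is the gravitational counterpart of Schiff's conjecture. Their evidence was a perturbative criterion\cite{sieve} according to which the GWEP selects the Lanczos--Lovelock theories, hence general relativity in four dimensions. A similar conjecture appears in Will's book,\cite{will} supported by a plausibility argument based on Haugan's analysis of energy conservation.\cite{haugan}

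Much is known about how universality can fail. A body whose binding energy depends on its position or velocity is in general deflected from a geodesic.\cite{nordtvedt,eardley,haugan} This has been worked out for tensor--multi-scalar theories,\cite{def} in parametrised post-Newtonian schemes,\cite{will,pitt} and for general covariant theories in terms of masses and charges.\cite{gralla} The conjecture needs something more. One must show that a dependence of {\em any\/} local gravitational experiment on the background, for instance a birefringence of gravitational waves, always spoils the free fall of some particle. We know of no general proof of this.

Here we give one, for the class of theories specified in Sec.~\ref{Ss:theories}. The idea is that self-energies measure the gravitational propagator at spacelike wave vectors, and that these values determine it everywhere else. The main obstacle is that a free body turns until its energy is least, so its orientation cannot be prescribed.

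The same method revises the list of theories that pass the test. Lanczos--Lovelock gravity is still counted among those obeying the GWEP and the SEP.\cite{sieve,wtg} We find that it has a Nordtvedt effect unless it reduces to Einstein's theory.

Section~\ref{S:2} gives the principles a precise form, and Sec.~\ref{S:3} proves their equivalence. Section~\ref{S:4} applies the result to the selection of theories, and Sec.~\ref{S:5} discusses its limits. Spacetime has dimension $D=n+1\geq4$ and signature $(-,+,\dots,+)$, and $c=1$.

\section{Equivalence principles for gravitational phenomena}
\label{S:2}

\subsection{Theories and backgrounds}
\label{Ss:theories}

We implement EEP as usual. Matter couples to the gravitational fields only through a metric $g$, and its stress-energy tensor satisfies $\nabla_aT^{ab}=0$. The metric is an algebraic function of finitely many dynamical fields $\Psi$, and possibly of non-dynamical ones. The equations for $\Psi$ are of second order and derive from a Lagrangian.

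A {\em background\/} is a smooth solution with $T^{ab}=0$ in a connected region. A weak source perturbs it according to
\begin{equation}
\mathcal P\,\delta\Psi=M^\dagger T\;,\qquad h=M\,\delta\Psi\;,
\label{lin}
\end{equation}
where $h_{ab}$ is the change in the metric and $M=\partial g/\partial\Psi$. The operator $\mathcal P$ is a second variation of the action, so it is formally self-adjoint. The gauge transformations, if any, are taken to be of the form $\delta\Psi=\mathcal D\chi$, with $\mathcal D$ of first order. They act on $g$ as Lie derivatives along vectors, possibly zero, that are algebraic in $\chi$.

Let $P(k)$ and $\Gamma(k)$ be the principal symbols of $\mathcal P$ and $\mathcal D$ at an event $x$. A complex covector $k$ is {\em non-characteristic\/} if $\Gamma(k)$ is injective and its range is the whole kernel of $P(k)$; compare Ref.~\onlinecite{reall}. We call a four-velocity $u$ {\em regular\/} if all the non-zero covectors
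\begin{equation}
k_a=q_a+\mathrm i\tau u_a\;,\qquad q_a,\ \tau\ \mbox{real}\;,\quad q_au^a=0\;,
\label{eucl}
\end{equation}
are non-characteristic. For $\tau=0$ this says that a body with velocity $u$ emits no gravitational \v Cerenkov radiation. For $\tau\neq0$ it excludes short-wavelength modes that grow exponentially without oscillating. Regularity is an open condition on $(x,u)$.

A background is {\em regular\/} if each of its events admits a regular velocity. This is our non-degeneracy condition. It holds in the theories of Einstein and Nordstr\"om, in scalar-tensor theories with $2\omega+3\neq0$, and, by continuity, on weakly coupled backgrounds of Horndeski and Lanczos--Lovelock gravity. Below, a {\em frame\/} $e=(e_0,e_i)$ is always orthonormal, with $e_0$ regular.

\subsection{Strong equivalence principle}
\label{Ss:SEP}

Let $k$ be non-characteristic, and let $T$, $T'$ be symmetric tensors transverse to $k$. Then $M^\dagger T$ annihilates the range of $\Gamma(k)$, so $P(k)\,\delta\Psi=M^\dagger T$ has a solution, unique up to gauge. The {\em response\/}
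\begin{equation}
K_x(k)(T,T'):=T'^{ab}h_{ab}
\end{equation}
is a gauge-invariant symmetric bilinear form. It is rational in $k$ and homogeneous of degree $-2$.

Consider a test experiment whose gravitational fields are weak and are produced by its own sources. As its size and duration decrease, the lower-order terms in Eq.~\eqref{lin} and the variation of the coefficients drop out, and the outcome is governed by $K_x$. The static values of $K_x$ give the attraction between light bodies. Its poles and residues give the speed, polarisation and strength of the waves emitted and detected. These are the experiments to which the SEP of Ref.~\onlinecite{dls} refers.

The outcomes are independent of the velocity and orientation of the laboratory when $K_x$ is Lorentz invariant. Since there are only two invariant forms on transverse tensors, this means
\begin{equation}
K_x(k)(T,T')=\frac{\alpha\,T^{ab}T'_{ab}+\beta\,T^a{}_a\,T'^b{}_b}{k^2}\;.
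\label{sep}
\end{equation}
Adding independence of position, we have the

\statement{Strong equivalence principle (SEP)}{EEP holds, and the response has the form \eqref{sep} with $\alpha$ and $\beta$ constant throughout the background.}

Locally, then, $\Box h_{ab}=-\alpha T_{ab}-\beta\,T^c{}_c\,\eta_{ab}$ up to gauge. If the background field dies out somewhere, the constants are those found in its absence. Einstein's theory has $\alpha=16\pi G$ and $\beta=-\alpha/(D-2)$, and Nordstr\"om's has $\alpha=0$.

\subsection{Gravitational weak equivalence principle}
\label{Ss:GWEP}

As in the Geroch--Jang theorem,\cite{gj} we describe bodies by their stress-energy tensors and do not restrict their material. A {\em profile\/} is a smooth symmetric tensor $\Theta^{ab}(\boldsymbol y)$, compactly supported in $\mathbb R^n$, which obeys the dominant energy condition and
\begin{equation}
\partial_i\Theta^{ia}=0\;,\qquad
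\int\Theta^{ab}\,Y\,\mathrm d^ny=\delta^a_0\,\delta^b_0\,Y(\boldsymbol 0)
\label{profile}
\end{equation}
for every harmonic polynomial $Y$. The second condition normalises the mass and removes the spin and all higher multipole moments, as Ref.~\onlinecite{dls} requires of a particle. Every profile is assumed to represent a possible body.\cite{fn}

Take a geodesic $\mathscr C$ with proper time $t$ and regular tangent $u$, a smooth frame $e(t)$ along it with $e_0=u$, and a smooth function $\lambda(t)>0$. With self-gravity switched off, a {\em particle\/} of mass $m$ is a conserved tensor whose components in this frame are
\begin{equation}
T^{ab}=m\,(\lambda/\ell)^n\left[\Theta^{ab}(\lambda\boldsymbol x/\ell)+O(\ell)\right],
\label{body}
\end{equation}
where $\ell$ will tend to zero. The particle is rigid if $\lambda$ is constant. Otherwise it contracts or expands, slowly on the scale of its light-crossing time.

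Set $\epsilon:=m/\ell^{\,n-2}$, so that $G\epsilon$ measures the compactness. To leading order, the self-energy $-\frac14\int T^{ab}h_{ab}\,\mathrm d^nx$ equals $m\epsilon\lambda^{n-2}U_\Theta(e)$, with
\begin{equation}
U_\Theta(e):=-\frac14\int\frac{\mathrm d^nq}{(2\pi)^n}\,
K_x(q_ie^i)\big(\hat\Theta(\boldsymbol q)^*,\hat\Theta(\boldsymbol q)\big)\;.
\label{U}
\end{equation}
The hat denotes the Fourier transform. If $K_x$ is anisotropic, a free body can keep only certain orientations. We call the particle {\em stably oriented\/} if, at each $t$, the frame $e(t)$ is a local minimum of $U_\Theta$ under rotations.

Now switch on self-gravity, to first order in $\epsilon$. The body is supposed stiff enough to remain a particle. This means that it is displaced by a vector $z^i(t)$ of order $\epsilon$, and that otherwise the first and higher moments of $T^{ab}$ change only by $o(m\epsilon)$ as $\ell\to0$. The departure from geodesic motion is measured, in Fermi coordinates, by the {\em Nordtvedt acceleration\/}
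\begin{equation}
N_i:=\lim_{\ell\to0}\,\frac{\ddot z_i+\mathcal E_{ij}z^j}{\epsilon}\;,
\qquad \mathcal E_{ij}:=R_{0i0j}\;.
\label{N}
\end{equation}

\statement{Gravitational weak equivalence principle (GWEP)}{The Nordtvedt acceleration of every stably oriented particle vanishes.}

Only the term linear in the self-energy is involved, as in the usual definition of the Nordtvedt effect.\cite{nordtvedt,will} Nothing is assumed about compact objects.

\section{Relationship between the two principles}
\label{S:3}

\statement{Theorem 1}{In any theory of Sec.~\ref{Ss:theories}, the GWEP holds on a regular background if and only if the SEP does.}

We first compute $N$, and identify what self-energies can measure. We then deduce from the GWEP that nearby observers find the same static response up to a rotation. Finally, we show that this forces Eq.~\eqref{sep}.

\subsection{Motion of a particle}

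For a function of the frame, let $H_i$ be the derivative under parallel transport along $e_i$, and $B_i$ the derivative under a boost along $e_i$.

\statement{Lemma 1}{A stably oriented particle has
\begin{equation}
N=-\lambda^{n-2}(H_iU_\Theta)\,e_i+\nabla_u\!\left[\lambda^{n-2}(B_iU_\Theta)\,e_i\right].
\label{eom}
\end{equation}}

This is the law one expects when the self-energy is added to the mass in the particle action.\cite{eardley,haugan} We derive it from the conservation law, using Harte's device of expressing a self-force as the Lie derivative of a symmetric propagator.\cite{harte}

{\em Derivation.} As $\ell\to0$, the high frequencies in the source \eqref{body} are orthogonal to $u$, hence non-characteristic. Near these covectors $\mathcal P+\mathcal D\mathcal D^\dagger$ is elliptic, adjoints being taken with auxiliary positive-definite products. It therefore has a symmetric pseudodifferential parametrix $\mathcal Q$ there.\cite{hormander} Since $\mathcal D^\dagger\mathcal P=0$ and $\mathcal D^\dagger M^\dagger T=0$, the field $\mathcal QM^\dagger T$ solves Eq.~\eqref{lin} up to smooth terms. Thus
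\begin{equation}
h=\mathcal GT+h_{\rm reg}\;,\qquad \mathcal G:=M\mathcal QM^\dagger\;.
\end{equation}
The operator $\mathcal G$ is symmetric and of order $-2$, and its principal symbol is $K$ on transverse tensors. In the absence of incoming radiation, $h_{\rm reg}$ and its derivatives are $O(m)$ uniformly in $\ell$. This term contains the radiative tail. It causes an acceleration $O(m)=O(\epsilon\ell^{\,n-2})$, which does not contribute to $N$.

Regard $T^{ab}$ as a density. Its conservation in the metric $g+h$ gives
\begin{equation}
\int T^{ab}\pounds_\xi g_{ab}\,\mathrm d^Dx+\int T^{ab}\pounds_\xi h_{ab}\,\mathrm d^Dx=0
\label{cons}
\end{equation}
for any $\xi$ compactly supported in time. We need the terms of second order in $m$. In Fermi coordinates choose
\[
\xi=\zeta^i(t)\,\partial_i+\dot\zeta_i(t)\,x^i\partial_t\;.
\]
All components of $\pounds_\xi g$ vanish on $\mathscr C$, and
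\[
\pounds_\xi g_{00}=-2\,(\ddot\zeta_i+\mathcal E_{ij}\zeta^j)\,x^i+O(|\boldsymbol x|^2)\;.
\]
By Eq.~\eqref{profile}, the displacement adds $mz^i$ to the first moment of $T^{00}$, and nothing at this order to those of the other components. After two integrations by parts, the first term of Eq.~\eqref{cons} is therefore $-2m\epsilon\int\zeta^iN_i\,\mathrm dt+o(m\epsilon)$.

For the second term, $\mathcal G$ is symmetric while $\pounds_\xi$ changes sign under integration by parts. Hence
\[
\int T\cdot\pounds_\xi\mathcal GT=\frac12\int T\cdot[\pounds_\xi,\mathcal G]\,T\;.
\]
The commutator has order $-2$, and its principal symbol is the Lie derivative of that of $\mathcal G$. Only this symbol, evaluated on $\mathscr C$ at covectors orthogonal to $u$, survives as $\ell\to0$. On $\mathscr C$ the flow of $\xi$ transports frames along $\zeta$ and boosts them along $\nabla_u\zeta$. By Eq.~\eqref{U}, the second term is then
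\[
-2m\epsilon\int\lambda^{n-2}\left[\zeta^iH_iU_\Theta+(\nabla_u\zeta)^iB_iU_\Theta\right]\mathrm dt+o(m\epsilon)\;,
\]
with components referred to $e(t)$. Since $\zeta$ is arbitrary, Eq.~\eqref{eom} follows. $\square$

If $\xi$ is a rotation, the same computation gives the self-torque as minus the rotational derivative of the self-energy. It vanishes for a stable orientation, as consistency requires.

Now compare two particles with the same profile and the same stable frame $e(t)$. Let one be rigid, with $\lambda=1$, and let the other have $\lambda=1$ and $\dot\lambda\neq0$ at some instant. Their accelerations differ there by $(n-2)\dot\lambda\,(B_iU_\Theta)\,e_i$. So the GWEP implies
\begin{equation}
B_iU_\Theta=0\;,\qquad H_iU_\Theta=0
\label{crit}
\end{equation}
along every smooth stable frame $e(t)$. The second equality follows from the first and Eq.~\eqref{eom}.

\subsection{What self-energies measure}

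For a unit vector $\nu\in\mathbb R^n$, let $V_\nu$ be the space of real symmetric arrays $T^{ab}$ with $\nu_iT^{ia}=0$. We give it the positive scalar product $\sum_{a,b}T^{ab}T'^{ab}$. Let $\mathscr H$ be the Hilbert space of even, square-integrable fields of symmetric operators on $V_\nu$, with
\[
\langle A,A'\rangle=\int\mathrm{tr}\,[A(\nu)A'(\nu)]\,\mathrm d\nu\;.
\]
The components of $K_x(\nu_ie^i)$ in the frame $e$ define an element $\kappa_e\in\mathscr H$, which we call the {\em static response}. It depends smoothly on $e$, and rotations of $e$ act on it by isometries of $\mathscr H$. Equation \eqref{U} becomes
\begin{equation}
U_\Theta(e)=-\langle\kappa_e,\Sigma_\Theta\rangle\;,
\label{pair}
\end{equation}
where, for any rapidly decreasing $S^{ab}$ with $\partial_iS^{ia}=0$,
\[
\Sigma_S(\nu):=\frac1{4(2\pi)^n}\int_0^\infty
\mathrm{Re}\big[\hat S\otimes\hat S^*\big](q\nu)\,q^{n-3}\,\mathrm dq\;.
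\]

Fix a spherical profile $\Theta_0^{ab}=\rho(|\boldsymbol y|)\,\delta_0^a\delta_0^b$ with $\rho(0)>0$, and write $\Sigma_0$ for $\Sigma_{\Theta_0}$. Call $\Sigma\in\mathscr H$ {\em attainable\/} if it is a limit of elements $c_j(\Sigma_{\Theta_j}-\Sigma_0)$, where the $\Theta_j$ are profiles and $c_j>0$. The attainable set is closed.

\statement{Lemma 2}{Every smooth $\Sigma\in\mathscr H$ that is positive definite at each $\nu$ is attainable.}

{\em Proof.} First let $S=\Delta^2S'$, where $S'$ is smooth, compactly supported and conserved, and $\Delta$ is the Laplacian. Put
\begin{equation}
\Theta_j(\boldsymbol y)=\Theta_0(\boldsymbol y)+\eta\,S(j\boldsymbol y)\;.
\label{grain}
\end{equation}
For small fixed $\eta$ and large $j$ this is a profile, because $S$ integrates to zero against harmonic polynomials. The term of $\Sigma_{\Theta_j}$ quadratic in $\eta$ is $\eta^2j^{-n-2}\Sigma_S$. The linear term is $O(j^{-n-4})$, since $|\hat S(\boldsymbol q)|\leq{\rm const}\,|\boldsymbol q|^4$. Hence $\Sigma_S$ is attainable.

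Next let $\Pi(\nu)$ be the orthogonal projection onto $V_\nu$, and $\{E_A\}$ an orthonormal basis of all symmetric arrays. The smooth even fields $s_A=\Sigma^{1/2}\,\Pi E_A$ satisfy $\sum_As_A\otimes s_A=\Sigma$. Take real smooth functions $f_A$ with disjoint compact supports in $(0,\infty)$, normalised by $\int f_A^2\,q^{n-3}\mathrm dq=4(2\pi)^n$. Then
\[
\hat S(q\nu)=\sum_Af_A(q)\,s_A(\nu)
\]
defines a real Schwartz tensor with $\Sigma_S=\Sigma$.

It remains to obtain compact support. Write $\hat S=q^4(q^4\Pi)\hat F$, where $\hat F=\hat S/q^8$ is again Schwartz. The multiplier $q^4\Pi$ is a polynomial in $\boldsymbol q$ with transverse range. Approximating $F$ by compactly supported tensors in the Schwartz topology, we approximate $\Sigma$ by elements of the kind treated first. $\square$

\subsection{Comparing different observers}

Let $\mathscr T_e\subset\mathscr H$ be the space of derivatives of $\kappa_e$ under infinitesimal rotations of $e$. Its dimension is lower semicontinuous and bounded, so it is locally constant on an open dense set of frames. We call these frames {\em generic}.

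\statement{Lemma 3}{Suppose the GWEP holds and $e$ is generic. Then every velocity $u'$ near $e_0$, at the same event, is the time leg of a frame $e'$ with $\kappa_{e'}=\kappa_e$.}

{\em Proof.} We design bodies whose preferred orientation is close to $e$. Fix $i$, and let $Z$ be the component of $B_i\kappa_e$ orthogonal to $\mathscr T_e$. Set
\[
\Sigma=C\,\mathbf 1+\kappa_e+\delta\,Z\;,
\]
with $\delta$ small and $C$ so large that $\Sigma$ is positive definite. For a rotation $R$, since $\|\kappa_{eR}\|=\|\kappa_e\|$,
\begin{equation}
-\langle\kappa_{eR},\Sigma\rangle={\rm const}+\tfrac12\|\kappa_{eR}-\kappa_e\|^2-\delta\,\langle\kappa_{eR},Z\rangle\;.
\label{morse}
\end{equation}
Choose a complement $\mathfrak m$ in $\mathfrak{so}(n)$ to the generators that fix $\kappa_e$. On the slice $R\in\exp\mathfrak m$, the function \eqref{morse} has a non-degenerate minimum at $R=1$. Indeed, the squared norm has one, while the last term is small and is stationary because $Z\perp\mathscr T_e$.

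By Lemma 2, $\Sigma$ is a limit of elements $\Sigma_j=c_j(\Sigma_{\Theta_j}-\Sigma_0)$. The functions $\langle\kappa,\Sigma_j\rangle$ converge near $e$ with all their derivatives, and $\langle\kappa,\Sigma_0\rangle$ is rotation invariant. For large $j$, therefore, $U_{\Theta_j}$ has a non-degenerate minimum on the slice at some $eR_j$, with $R_j\to1$.

By the implicit function theorem, this minimum persists and varies smoothly when $(x,u)$ is varied. All nearby rotation orbits in $\mathscr H$ have dimension $\dim\mathfrak m$, so the slice covers an open piece of each of them. As $U_{\Theta_j}$ depends on the frame only through $\kappa$, the minimum is a local minimum under all rotations. We have thus obtained a smooth stable frame along a piece of geodesic.

Equation \eqref{crit} now applies to $\Theta_j$ at $eR_j$. It also applies to $\Theta_0$, for which every orientation is stable. Subtracting and letting $j\to\infty$, we get $\langle B_i\kappa_e,\Sigma\rangle=0$. This holds for all small $\delta$, so
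\[
\|Z\|^2=\langle B_i\kappa_e,Z\rangle=0\;.
\]

Thus $B_i\kappa\in\mathscr T$ at every generic frame. Near $e$ there are then unique rotation generators $X_i\in\mathfrak m$, depending smoothly on the frame, such that $(B_i-X_i)\kappa=0$. The flows of these $n$ vector fields preserve $\kappa$, and together they carry $e_0$ to any nearby velocity. $\square$

\subsection{From static fields to waves}

In Euclidean geometry, a convex body whose sections through a given interior point are all congruent is a ball.\cite{schneider} We need a Lorentzian, tensor-valued analogue in which only nearby sections are available. We use Funk's theorem:\cite{funk} a continuous even function on a sphere vanishes if its mean over every great hypersphere does. Write $\mathbb S_u$ for the sphere of real unit covectors orthogonal to $u$.

\statement{Lemma 4}{Let $u$ be regular, and let $F(k)$ be even and holomorphic on the non-characteristic part of the complex quadric $k^2=1$. If $F$ has the same mean $F_0$ over $\mathbb S_{u'}$ for all $u'$ near $u$, then $F=F_0$ on $\mathbb S_u$.}

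{\em Proof.} For a complex Lorentz transformation $\Lambda$, let $\bar F(\Lambda)$ be the mean of $F(\Lambda k)$ over $k\in\mathbb S_u$. This is holomorphic in $\Lambda$ as long as $\Lambda\mathbb S_u$ is non-characteristic. It equals $F_0$ for real $\Lambda$ near the identity, hence also for complex $\Lambda$ near the identity.

The covectors \eqref{eucl} form a Euclidean space, with $k^2=q^2+\tau^2$. By regularity, its whole rotation group $SO(D)$ lies in the domain of $\bar F$. This group is connected and $\bar F$ is real-analytic on it, so $\bar F=F_0$ there. Thus $F-F_0$ has zero mean over every great hypersphere of the Euclidean unit sphere. By Funk's theorem it vanishes on that sphere, which contains $\mathbb S_u$. $\square$

\statement{Lemma 5}{If the conclusion of Lemma 3 holds for one frame at $x$, then $K_x$ has the form \eqref{sep}.}

{\em Proof.} Let $u=e_0$. The connected Lorentz group that fixes a real unit spacelike $k$ is $SO_0(1,n-1)$. Since $n\geq3$, it is semisimple and is generated by boosts. Under this group $K_x(k)$ splits uniquely as
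\begin{equation}
\alpha(k)\,T^{ab}T'_{ab}+\beta(k)\,T^a{}_a\,T'^b{}_b+K^\circ(k)(T,T')\;,
\end{equation}
where $K^\circ(k)$ has no invariant component. The splitting is covariant. Hence each of the three terms has the same components on $\mathbb S_{u'}$, in the frame $e'$, as on $\mathbb S_u$ in the frame $e$.

We first remove $K^\circ$, using the convexity of norms along boosts.\cite{kn} Let $|K^\circ(k)|^2_{u'}$ be the sum of the squared components in any frame with time leg $u'$. Its maximum over $k\in\mathbb S_{u'}$ does not depend on $u'$. Let $k_*$ attain the maximum on $\mathbb S_u$.

A small boost fixing $k_*$ takes $u$ to some $u'$ with $k_*\in\mathbb S_{u'}$, so it cannot increase the norm of $K^\circ(k_*)$. But its generator $L$ acts on frame components as a symmetric matrix, and therefore
\[
\frac{\mathrm d^2}{\mathrm ds^2}\,\big|\mathrm e^{sL}K^\circ(k_*)\big|^2_u\,\Big|_{s=0}=4\,\big|LK^\circ(k_*)\big|^2_u\;.
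\]
At a maximum this must vanish. So $K^\circ(k_*)$ is fixed by all these boosts, hence invariant, hence zero. As it had maximal norm, $K^\circ$ vanishes on all of $\mathbb S_u$.

The functions $\alpha(k)$ and $\beta(k)$ are constant linear combinations of the two complete contractions of $K_x(k)$. They are thus even and holomorphic as required in Lemma 4, and their means over $\mathbb S_{u'}$ do not depend on $u'$. So they are constant on $\mathbb S_u$.

Equation \eqref{sep} therefore holds on $\mathbb S_u$, and with the same constants on every nearby $\mathbb S_{u'}$. By homogeneity it holds on an open set of real covectors. Both sides are rational in $k$, so it holds identically. $\square$

\subsection{Proof of Theorem 1}

Assume the GWEP. Generic frames are dense, so Lemmas 3 and 5 give Eq.~\eqref{sep} on a dense set of events. By continuity it holds at all events, with smooth coefficients $\alpha(x)$ and $\beta(x)$.

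Each $U_\Theta$ is now a function of $x$ alone, and every orientation is stable. By Eq.~\eqref{crit}, its gradient annihilates the rest space of every regular velocity. These velocities form an open set, so the gradient vanishes. By Eq.~\eqref{pair} and Lemma 2, $\langle\kappa,\Sigma\rangle$ is constant for every smooth positive-definite $\Sigma$. Such elements span a dense subspace of $\mathscr H$. Hence $\kappa$ is constant, and so are $\alpha$ and $\beta$.

Conversely, the SEP makes every $U_\Theta$ constant, and Eq.~\eqref{eom} gives $N=0$. $\square$

\section{Role of the GWEP as a selection rule}
\label{S:4}

By Theorem 1, the GWEP requires that the gravitational waves emitted by matter travel on the light cone, with no birefringence and no vector or longitudinal polarisation. Reference~\onlinecite{dls} regarded wave propagation as beyond the reach of the GWEP, and proposed to cover it by applying EEP to a spin-2 field. That additional step is not needed.

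As a check, take a four-dimensional scalar-tensor theory in the Brans--Dicke parametrisation. Its response has the form \eqref{sep}, with $\alpha=16\pi/\phi$ and $\beta=-\alpha(\omega+1)/(2\omega+3)$. The GWEP thus holds exactly on the backgrounds with constant $\phi$. A body without stresses or currents senses only $\alpha+\beta$, which is constant in Barker's theory\cite{barker} even when $\phi$ varies. This shows why stressed bodies must be admitted.

The two constants in Eq.~\eqref{sep} cannot be related without further hypotheses. Consider the Lagrangian density
\[
-\sqrt{-g}\,g^{ef}\left(g^{ac}g^{bd}+s\,g^{ab}g^{cd}\right)\partial_eg_{ab}\,\partial_fg_{cd}\;,
\]
where $\partial$ is a fixed flat connection and $s\neq-1/D$. It belongs to a known family,\cite{coincident} and it has negative-energy modes. Its symbol is proportional to $k^2(h^{ab}+s\,g^{ab}h^c{}_c)$. Both principles therefore hold on all its backgrounds, with $\beta/\alpha=-s/(1+Ds)$.

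We now turn to generally covariant theories built from the metric alone. Those with second-order field equations are the Lanczos--Lovelock theories,\cite{lovelock}
\begin{equation}
-\sum_{p}\frac{c_p}{2^{p+1}}\,\delta^{a\,e_1\dots e_{2p}}_{b\,f_1\dots f_{2p}}\,
\prod_{l=1}^pR_{e_{2l-1}e_{2l}}{}^{f_{2l-1}f_{2l}}=T^a{}_b\;,
\label{LL}
\end{equation}
where $0\leq p\leq(D-1)/2$. Define
\[
W(\psi):=\sum_pc_p\,\frac{(D-3)!}{(D-1-2p)!}\,\psi^p\;.
\]
The roots of $W$ are the curvatures of the maximally symmetric vacua. We say that the theory has a {\em Newtonian limit\/} if some real root $\psi_0$ is simple. The equations linearised about that vacuum are Einstein's, with $8\pi G=1/W'(\psi_0)$.

\statement{Theorem 2}{A Lanczos--Lovelock theory with a Newtonian limit obeys the GWEP on all its regular backgrounds if and only if it is Einstein's theory with a cosmological constant. In every other case the GWEP fails for some spherically symmetric particle.}

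It is known that waves in these theories generally leave the light cone,\cite{rtw} which already conflicts with Eq.~\eqref{sep}. Theorem 2 concerns free fall, and we prove it directly.

{\em Proof.} Einstein's theory satisfies the SEP, hence the GWEP. For the converse, use the static solutions\cite{bdw}
\begin{gather*}
\mathrm ds^2=-f\,\mathrm dt^2+f^{-1}\mathrm dr^2+r^2\mathrm d\Omega^2\;,\\
f=1-r^2\psi(r)\;,\qquad W(\psi)=\mu/r^{D-1}\;.
\end{gather*}
Fix a compact interval of $r>0$ on which $1-r^2\psi_0>0$, and take $\mu\neq0$ small, with $\psi$ near $\psi_0$. The symbol is then close to Einstein's, so the static observers are regular.

Suppose that all spherical particles obey the GWEP. Each of their orientations is stable, so by Eq.~\eqref{crit} their $U_\Theta$ are constant near the static observers. In Eq.~\eqref{grain} choose
\[
S^{ab}=\Delta^2\left(\eta^{ab}\Delta-\partial^a\partial^b\right)\chi(|\boldsymbol y|)\;,
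\]
with $\chi\neq0$ smooth and compactly supported. The profiles $\Theta_j$ are spherical, and $\hat S$ is a radial multiple of the transverse projector $\theta^{ab}=g^{ab}-k^ak^b/k^2$. Letting $j\to\infty$ as in Lemma 2, we see that the mean of $K_x(k)(\theta,\theta)$ over $\mathbb S_u$ is independent of $x$ and $u$. By Lemma 4, $K_x(k)(\theta,\theta)$ itself equals this constant. We evaluate it for the unit radial covector.

At the level of symbols, the linearisation of Eq.~\eqref{LL} is
\begin{equation}
-\tfrac12\,C^{acd}_{bef}\,k_ck^e\,h_d{}^f=T^a{}_b\;,
\label{symbol}
\end{equation}
where $C^{acd}_{bef}=\sum_pp\,c_p\,2^{1-p}\,\delta^{acd\cdots}_{bef\cdots}R\cdots R$, with $p-1$ factors of curvature. In the static frame the curvature is diagonal, and so is $C$. For angular indices $i\neq j$ (no sums), $R_{ij}{}^{ij}=\psi$ and $R_{ti}{}^{ti}=\psi+r\,\partial_r\psi/2$.

We need $A_1:=C^{tri}_{tri}$ and $A_2:=C^{rij}_{rij}$. Put $l=p-1$ and write $(x)_j=x(x-1)\cdots(x-j+1)$. Counting ordered lists of the remaining indices, the coefficient of $p\,c_p$ in $A_1$ is $(D-3)_{2l}\,\psi^l$. In $A_2$ it is
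\[
(D-4)_{2l}\,\psi^l+2l\,(D-4)_{2l-1}\,\psi^{l-1}\left(\psi+\tfrac r2\,\partial_r\psi\right).
\]
Summing over $p$,
\begin{equation}
A_1=W'(\psi)\;,\qquad A_2=A_1+\frac{r\,\partial_rA_1}{D-3}\;.
\end{equation}

For the source $\theta$, set $h_t{}^t=w$ and $h_i{}^j=v\,\delta_i^j$. Equation \eqref{symbol} reduces to
\[
(D-2)A_1v=-2\;,\qquad A_1w+(D-3)A_2v=-2\;.
\]
Since $K_x(k)(\theta,\theta)=w+(D-2)v$, we obtain
\begin{equation}
K_x(k)(\theta,\theta)=-\frac{2}{(D-2)\,r^{D-2}}\;\partial_r\!\left(\frac{r^{D-1}}{W'(\psi)}\right).
\end{equation}
This is constant only if $1/W'=b_0+b_1\mu/r^{D-1}$ for some constants $b_0$, $b_1$, that is, only if
\[
W'(\psi)\left[b_0+b_1W(\psi)\right]=1\;.
\]
As $\psi$ ranges over an interval, this is an identity between polynomials. It forces $W'$ to be constant, so $c_p=0$ for all $p\geq2$. $\square$

The violation is easy to display for the Lagrangian $(R+\gamma L_{\rm GB})/16\pi G$, where $L_{\rm GB}$ is the Gauss--Bonnet term and $c_2=\gamma c_1$. To first order in $\gamma$ the background may be taken Ricci-flat. Let $k=e^1$, and put $s_{ab}=R_{ab}{}^{ab}$ (no sums). Then
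\[
C^{a1d}_{a1d}=c_1\left[1+4\gamma\,(s_{a1}+s_{d1}+s_{ad})\right].
\]
In Einstein's theory, dust at rest produces a diagonal field with entries proportional to $h_a=1-(D-2)\delta_{a0}$, for $a\neq1$. Using $\sum_bs_{ab}=0$ and $s_{01}=-\mathcal E_{11}$, we find
\[
\sum_{a\neq d}C^{a1d}_{a1d}\,h_ah_d=-c_1(D-2)\big[D-3-8\gamma(D-4)\mathcal E_{11}\big].
\]
The relative change of the response is opposite to that of this quadratic form. Newton's constant thus depends on the direction $\nu$ of the wave vector:
\begin{equation}
G_{\rm eff}(\nu)=G\left[1+8\gamma\,\frac{D-4}{D-3}\,\mathcal E_{ij}\nu^i\nu^j\right]+O(\gamma^2)\;.
\label{Geff}
\end{equation}
The correction vanishes for $D=4$, where $L_{\rm GB}$ is topological.

Equation \eqref{Geff} indicates where earlier analyses lose the effect. The criterion of Ref.~\onlinecite{sieve} provides a conserved total stress-energy tensor, and then assumes that a weakened Geroch--Jang theorem applies to it. By Eq.~\eqref{Geff}, however, the self-energy of an anisotropic body couples to the tidal field like a quadrupole of order $\gamma Gm\epsilon$. This moment belongs to the field, is present when the matter has no multipoles, and has no further factor of $\ell$ to suppress it. Ort\'\i n's argument for universality in higher-order gravity\cite{ortin} is made around flat spacetime, and explicitly leaves aside the influence of the ambient curvature.

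\section{Concluding remarks}
\label{S:5}

For the theories considered, EEP and the GWEP together are equivalent to the SEP, one background at a time. Among generally covariant, purely metric theories with second-order equations and a Newtonian limit, they select general relativity in every dimension.

Two features of our formulation of the GWEP matter. The first is that particles may change size slowly. No statement about a single background can dispense with something of this kind. In flat spacetime with a uniform aether, Eq.~\eqref{eom} makes rigid particles of fixed orientation move on straight lines, although the response singles out a frame. A contracting body reveals that frame by recoiling.

The second is that we take the term linear in the self-gravity before shrinking the body. For Lagrangians with at most two derivatives, the weak-field expansion of a small body proceeds in powers of the compactness alone, and $N$ is its first coefficient. In Lanczos--Lovelock gravity linearisation also requires low density, $|\gamma|G\rho\ll1$ in the example above. Theorem 2 makes no claim about bodies so dense that their own curvature dominates the higher-order terms. The SEP fails in these theories in any case. A version of the GWEP that they satisfied would therefore make the conjecture false.

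Finally, the SEP obtained here concerns test gravitational experiments in vacuum, that is, effects linear in the fields produced in the laboratory. We have not treated nonlinear local experiments, or theories whose principal symbol is degenerate beyond its gauge directions, such as massive gravity. Whether universal free fall controls those cases too remains open.

\begin{thebibliography}{99}
\bibitem{fn}
Every profile is the stress-energy tensor of some minimally coupled medium. Take $D$ scalar fields $X^\mu$, put $\varepsilon^{\mu\nu}=g^{ab}\partial_aX^\mu\partial_bX^\nu-\eta^{\mu\nu}$, and use the Lagrangian $-\frac12\Theta_{\mu\nu}(X^i)\,\varepsilon^{\mu\nu}+O(\varepsilon^2)$. In flat spacetime $X^\mu=x^\mu$ is a solution with $T_{ab}=\Theta_{ab}$. The quadratic terms, which set the stiffness, are arbitrary.
\end{thebibliography}

\end{document}
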